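\documentclass[prd,aps,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ginc}{\Gamma_{\rm inc}}
\title{Semileptonic $\Xi_b\to(\Lambda,\Sigma)$ decays beyond the flavor SU(3) limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that all $\Xi_b\to(\Lambda,\Sigma)$ form factors are fixed through first order in SU(3) breaking, without a hadronic model, by quantities that have already been simulated in lattice QCD. The new ingredient is the dependence of the $\Lambda_b\to\Lambda$ form factors on the light valence quark mass. Apart from baryon masses, this slope is the only SU(3)-breaking input for the sum of the $\Xi_b^-\to\Lambda\ell\nu_\ell$ and $\Xi_b^-\to\Sigma^0\ell\nu_\ell$ rates, which is what an experiment records if the photon from $\Sigma^0\to\Lambda\gamma$ is missed. For light leptons and recoil $w<1.524$, the sum is $(9.8\pm1.3)|V_{ub}|^2~{\rm ps}^{-1}$. The corresponding perturbative QCD coefficient ranges from 7.3 to 12.0 with the choice of distribution amplitudes, before parametric errors of up to $100\%$. We also find that the polarizations of the direct and feed-down $\Lambda$ baryons cancel in the SU(3) limit, and that the residual polarization separates the two channels without photon detection. These results allow $|V_{ub}/V_{cb}|$ to be extracted from $\Xi_b^-$ decays with an estimated theoretical error of $7\%$.
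\end{abstract}
\maketitle

\section{Introduction}
Semileptonic decays of bottom baryons give access to $|V_{ub}|$ independently of the $B$ meson modes, whose inclusive and exclusive determinations remain in tension~\cite{PDG}. The LHCb Collaboration has measured a ratio of $\Lambda_b\to p\mu\nu_\mu$ and $\Lambda_b\to\Lambda_c\mu\nu_\mu$ rates at low recoil~\cite{LHCb}, where lattice QCD (LQCD) is most reliable~\cite{DLM}. The latest calculation turns this measurement into $|V_{ub}/V_{cb}|=0.0905\pm0.0045$~\cite{Meinel}.

The decays $\Xi_b\to(\Lambda,\Sigma)\ell\nu_\ell$ could provide a second baryonic determination, but to our knowledge their form factors have not been computed on the lattice. The light-front~\cite{Zhao} and quark-diquark~\cite{FG} predictions for the $\Lambda$ mode differ by a factor of five. Rui, Zou, Li and Li~\cite{RZLL} recently calculated both transitions at leading order in perturbative QCD (PQCD). Their $\Xi_b^0\to\Sigma^+e\nu_e$ branching ratio lies between $6.8\times10^{-4}$ and $11.3\times10^{-4}$, depending on the model for the $\Xi_b$ light-cone distribution amplitudes (LCDAs), with parametric errors that reach $100\%$. The calculation is performed at $q^2\le m_\tau^2$ and must be extrapolated to low recoil. It also leaves aside $\Xi_b^-\to\Sigma^0(\to\Lambda\gamma)\ell\nu_\ell$, which yields about three times as many $\Lambda$ baryons as the direct decay.

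Flavor symmetry offers another route. First-order SU(3) breaking in antitriplet-to-octet transitions was parametrized by He \textit{et al.}~\cite{He}, and Geng, Liu and Liu matched such a parametrization to lattice data for charmed baryons~\cite{Geng}. In the bottom sector, LQCD now supplies $\Lambda_b\to p$~\cite{DLM,Meinel}, $\Lambda_b\to\Lambda$~\cite{Static,DM} and $\Xi_b\to\Xi$~\cite{FM}. However, four amplitudes appear at first order, so these three transitions do not determine either of the two that we need.

In this work we obtain the missing amplitude from the valence mass dependence of $\Lambda_b\to\Lambda$. The idea that partially quenched simulations determine physical symmetry-breaking coefficients is due to Refs.~\cite{SS,QCDSF}. Its application here gives closed expressions for all twelve form factors, and a particularly simple result for the sum of the $\Lambda$ and $\Sigma^0$ rates. We then show that the two terms in this sum can be separated with the $\Lambda$ spin. Only the familiar spin transfer in $\Sigma^0\to\Lambda\gamma$~\cite{Gatto,Xia} and a bound on the depolarization in the weak decay are needed for this purpose.

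Section~\ref{sec:framework} contains the form factor relations and their consequences for rates and polarizations. In Sec.~\ref{sec:results} we evaluate the summed rate and compare it with PQCD. A summary is given in Sec.~\ref{sec:sum}, and two spin calculations are carried out in the Appendices.

\section{The baryonic form factors beyond the SU(3) limit}\label{sec:framework}
Let $M$, $v$ and $m$, $v'$ be the masses and velocities of the parent and daughter baryons, and let $q=Mv-mv'$. The form factors are defined by
\begin{eqnarray}
\langle\mathcal B_f|\bar q\gamma_\mu b|\mathcal B_i\rangle&=&\bar u_f\Big[\gamma_\mu f_1-i\sigma_{\mu\nu}\frac{q^\nu}{M}f_2+\frac{q_\mu}{M}f_3\Big]u_i,\nonumber\\
\langle\mathcal B_f|\bar q\gamma_\mu\gamma_5b|\mathcal B_i\rangle&=&\bar u_f\Big[\gamma_\mu g_1-i\sigma_{\mu\nu}\frac{q^\nu}{M}g_2+\frac{q_\mu}{M}g_3\Big]\gamma_5u_i.
\end{eqnarray}
We write $w=v\cdot v'$, $Q_\pm=M\pm m$, and
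\begin{eqnarray}
T=m(w-1),\qquad U=T+2m,\qquad q_0=Q_--T,\qquad q^2=q_0^2-TU,
\end{eqnarray}
so that $T$ is the kinetic energy of the daughter. For massless leptons only the helicity form factors~\cite{FY}
\begin{eqnarray}
f_+=f_1+\frac{q^2f_2}{MQ_+},\quad f_\perp=f_1+\frac{Q_+}{M}f_2,\quad
g_+=g_1-\frac{q^2g_2}{MQ_-},\quad g_\perp=g_1-\frac{Q_-}{M}g_2
\end{eqnarray}
contribute, and the standard decay rate~\cite{DLM} takes the form
\begin{eqnarray}\label{eq:rate}
\frac{d\Gamma}{dT}=\frac{G_F^2|V_{ub}|^2}{24\pi^3}\sqrt T\,h,\qquad
h=\sqrt U\Big\{T\big[Q_+^2f_+^2+2q^2f_\perp^2\big]+U\big[Q_-^2g_+^2+2q^2g_\perp^2\big]\Big\}.
\end{eqnarray}
It is convenient to trade these for four functions $F_\pm^{\perp,\parallel}$,
\begin{eqnarray}\label{eq:Fdef}
g_\perp=F_+^\perp,\qquad f_\perp=F_-^\perp,\qquad Q_+f_+=q_0F_-^\parallel+UF_+^\parallel,\qquad Q_-g_+=q_0F_+^\parallel+TF_-^\parallel .
\end{eqnarray}
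For a static $b$ quark the matrix element of $\bar q\Gamma b$ is $\bar u_f(F_1+F_2\,v\!\!\!/)\Gamma u_i$~\cite{MRR}, which gives $F_\pm^\perp=F_\pm^\parallel=F_1\pm F_2$. We shall not use this limit in deriving the flavor relations.

We expand around a symmetric point with a nonzero common quark mass, close to the average of the physical $u$, $d$ and $s$ masses. There the pseudoscalar mesons are massive, and we make the usual assumption that masses and matrix elements are smooth in the quark masses~\cite{QCDSF}. The expansion parameter is denoted by $\epsilon$. Each correlation function that determines a form factor is a gauge average of one heavy and three light propagators. We may therefore assign a mass shift $\delta$ to the light propagators and a separate shift $\delta^{\rm sea}$ to the determinant. The result is covariant under independent SU(3) rotations of the two, and QCD corresponds to $\delta=\delta^{\rm sea}$.

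Label an antitriplet baryon by the light flavor $l$ that it lacks, and the current by the flavor $k$ that it creates. The pair transforms as the matrix unit $E=E_{kl}$, while the daughter is a traceless matrix $B$. At fixed $v$ and $v'$, a term linear in $\delta$ must be a singlet in $\mathbf8\otimes(\mathbf1\oplus\mathbf8)\otimes(\mathbf1\oplus\mathbf8)$. There are exactly four,
\begin{eqnarray}
\Tr(B^\dagger\delta E),\qquad\Tr(B^\dagger E\delta),\qquad\Tr(B^\dagger E)\,\Tr\,\delta,\qquad\Tr(B^\dagger\delta)\,\Tr E .
\end{eqnarray}
The $\Lambda_b\to p$ correlator, for which $B=E=E_{13}$, contains no strange propagator and cannot depend on $\delta_{33}$. Hence the second and third coefficients are opposite. A term linear in $\delta^{\rm sea}$ can involve only its trace. Any form factor $F$ is thus given by
\begin{eqnarray}\label{eq:general}
F&=&(F_0+\beta_0\Tr\,\delta^{\rm sea})\Tr(B^\dagger E)+\beta_1\Tr(B^\dagger\delta E)\nonumber\\
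&&+\beta_2\Tr\big[B^\dagger E(\Tr\,\delta-\delta)\big]+\beta_3\Tr(B^\dagger\delta)\Tr E+\mathcal O(\epsilon^2),
\end{eqnarray}
where $F_0$ and $\beta_i$ are functions of $w$. For traceless $\delta=\delta^{\rm sea}$ the three terms with $\beta_{1,2,3}$ remain independent. These coefficients are therefore reduced matrix elements of ordinary QCD, although they also control the valence dependence. They include all first-order effects, such as $\Xi_b$--$\Xi_b'$ mixing.

\begin{table}[!htbp]
\caption{Flavor structure of Eq.~(\ref{eq:general}) for $\delta={\rm diag}(x,x,y)$, with $\Delta=y-x$. The phases of the states are fixed by the matrices shown.}\label{tab:flavor}
\begin{tabular}{lccccl}
\hline\hline
Transition&Label&$E$&$B$&$C$&$\hat F-F_0-\beta_0\Tr\,\delta^{\rm sea}$\\ \hline
$\Lambda_b\to p$&$p$&$E_{13}$&$E_{13}$&1&$\beta_1x+2\beta_2x$\\
$\Xi_b^0\to\Sigma^+$&$\Sigma$&$E_{12}$&$E_{12}$&1&$\beta_1x+\beta_2(x+y)$\\
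$\Xi_b^-\to\Sigma^0$&$\Sigma$&$E_{11}$&${\rm diag}(1,-1,0)/\sqrt2$&$1/\sqrt2$&$\beta_1x+\beta_2(x+y)$\\
$\Xi_b^-\to\Lambda$&$\Lambda$&$E_{11}$&${\rm diag}(1,1,-2)/\sqrt6$&$1/\sqrt6$&$\beta_1x+\beta_2(x+y)-2\beta_3\Delta$\\
$\Lambda_b\to\Lambda$&$\Lambda'$&$E_{33}$&${\rm diag}(1,1,-2)/\sqrt6$&$-2/\sqrt6$&$\beta_1y+2\beta_2x+\beta_3\Delta$\\
$\Xi_b^-\to\Xi^-$&$\Xi$&$E_{31}$&$E_{31}$&1&$\beta_1y+\beta_2(x+y)$\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab:flavor} lists the normalized form factors $\hat F=F/C$, with $C=\Tr(B^\dagger E)$, in the isospin limit. Here $\Delta=m_s-m_l$ and $m_l=m_u=m_d$. The table also shows why simulations with equal valence and sea masses at fixed $m_s$ are insufficient. The shift
\begin{eqnarray}
(F_0,\beta_0,\beta_1,\beta_2,\beta_3)\to(F_0,\beta_0,\beta_1,\beta_2,\beta_3)+t\,(y/2,-1/2,-1,1,1)
\end{eqnarray}
leaves $\hat F_p$, $\hat F_{\Lambda'}$ and $\hat F_\Xi$ unchanged for every $m_l$, but changes $\hat F_\Sigma$ by $t\Delta$ and $\hat F_\Lambda$ by $-t\Delta$.

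The valence slope removes this freedom. From the last two rows,
\begin{eqnarray}\label{eq:SR}
S\equiv\Delta\frac{\partial\hat F_{\Lambda'}}{\partial m_l^{\rm val}}=(2\beta_2-\beta_3)\Delta,\qquad
R\equiv\hat F_\Xi-\hat F_{\Lambda'}=(\beta_2-\beta_3)\Delta .
\end{eqnarray}
The derivative may be taken anywhere within $\mathcal O(\epsilon)$ of the symmetric point, since this changes $S$ only at second order. Solving for $\beta_2$ and $\beta_3$, we obtain
\begin{eqnarray}\label{eq:main}
\hat F_\Sigma=\hat F_p+S-R+\mathcal O(\epsilon^2),\qquad
\hat F_\Lambda=\hat F_p-S+3R+\mathcal O(\epsilon^2).
\end{eqnarray}
These relations hold for each $f_i$ and $g_i$, at finite $m_b$ and to all orders in $\alpha_s$. One weighted average does not require the $\Xi_b\to\Xi$ transition at all:
\begin{eqnarray}\label{eq:mean}
\bar F\equiv\frac{\hat F_\Lambda+3\hat F_\Sigma}{4}=\hat F_p+\frac{m_s-m_l}{2}\,\frac{\partial\hat F_{\Lambda'}}{\partial m_l^{\rm val}}+\mathcal O(\epsilon^2).
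\end{eqnarray}

The baryon masses follow the pattern of Table~\ref{tab:flavor} as well. For the parent mass, which depends on the sum of the two light valence masses, one sets $\beta_1=\beta_3=0$. The valence shift of the octet mass is $\gamma_1\Tr(B^\dagger\delta B)+\gamma_2\Tr[B^\dagger B(\Tr\,\delta-\delta)]$, which reproduces the last column with $(\beta_1,\beta_2,\beta_3)=(\gamma_1,\gamma_2,(\gamma_2-\gamma_1)/3)$. By the chain rule, any smooth functional $\Phi(\hat F,M,m)$ that is the same for all channels then has this pattern too. In particular, Eqs.~(\ref{eq:main}) and (\ref{eq:mean}) remain valid in the basis of Eq.~(\ref{eq:Fdef}), and when the channels and the derivative are all taken at fixed $T$ instead of fixed $w$.

Now let $\Phi$ be the rate for an interval of $w$, and denote the physical $\Xi_b^-$ rates by $\Gamma_\Lambda$ and $\Gamma_{\Sigma^0}$. Their sum is
\begin{eqnarray}\label{eq:inc}
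\Ginc=\frac16\Phi(\hat F_\Lambda,M,m_\Lambda)+\frac12\Phi(\hat F_\Sigma,M,m_\Sigma)=\frac23\Phi(\bar F,M,\bar m)+\mathcal O(\epsilon^2),\qquad\bar m=\frac{m_\Lambda+3m_\Sigma}{4},
\end{eqnarray}
because the linear terms in an expansion about the weighted mean cancel. The weights that nature assigns to the two channels are precisely those of Eq.~(\ref{eq:mean}). Since essentially every $\Sigma^0$ decays to $\Lambda\gamma$, $\Ginc$ is the rate for $\Xi_b^-\to\Lambda\ell\nu_\ell(\gamma)$. Appendix~\ref{sec:feed} shows that the cut on $w$ may be placed on the velocity of the observed $\Lambda$.

The sum is also protected against $\Sigma^0$--$\Lambda$ mixing. A small mixing angle $\theta_0$ changes the weights $1/6$ and $1/2$ by $\pm\theta_0/\sqrt3$. For $\theta_0\approx0.015$ this shifts $\Gamma_\Lambda$ by $5\%$, whereas $\Ginc$ changes only at $\mathcal O(\theta_0\epsilon)$.

We next turn to the spin of the $\Lambda$, taking the parent to be unpolarized. The radiative decay transfers $-1/3$ of the $\Sigma^0$ polarization, so the polarization vector of the full sample obeys
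\begin{eqnarray}\label{eq:pol}
\mathbf P\,d\Ginc=\mathbf P_\Lambda\,d\Gamma_\Lambda-\frac13\mathbf P_{\Sigma^0}\,d\Gamma_{\Sigma^0}
\end{eqnarray}
up to second-order recoil corrections. In the SU(3) limit, $d\Gamma_{\Sigma^0}=3\,d\Gamma_\Lambda$ and $\mathbf P_{\Sigma^0}=\mathbf P_\Lambda$. Therefore $\mathbf P$ vanishes at every point of phase space, whatever the Dirac structure of the $b\to u$ interaction.

This is remarkable because each component is almost fully polarized. For massless leptons, let $\kappa$ be the fraction of daughter baryons at a given $w$ whose spin is opposite to the polarization vector at their own point of phase space. We prove in Appendix~\ref{sec:pure} that, for $F_+^\parallel F_-^\parallel>0$,
\begin{eqnarray}\label{eq:kappa}
\left|\big(F_\pm^\perp/F_\pm^\parallel\big)^2-1\right|\le\xi<1\qquad\Longrightarrow\qquad\kappa\le\frac{\xi^2}{6-4\xi}.
\end{eqnarray}
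Thus the daughter is in a pure spin state in the static limit, and $\kappa$ is of second order in $\Lambda_{\rm QCD}/m_b$ and $\alpha_s$.

Let $\hat{\mathbf n}$ be the polarization direction calculated with $\bar F$ and $\bar m$. It is a function of $v$, $v'$ and the lepton direction. The vectors $\mathbf P_\Lambda$ and $\mathbf P_{\Sigma^0}$ make angles of order $\epsilon$ with it, so their average projections on $\hat{\mathbf n}$ are $1-2\kappa+\mathcal O(\epsilon^2)$. The average $\mathcal P=\langle\mathbf P\cdot\hat{\mathbf n}\rangle$ then satisfies $\mathcal P\,\Ginc=\Gamma_\Lambda-\Gamma_{\Sigma^0}/3$, or
\begin{eqnarray}\label{eq:split}
\Gamma_\Lambda=\frac{1+3\mathcal P}{4}\,\Ginc,\qquad\Gamma_{\Sigma^0}=\frac12\Gamma(\Xi_b^0\to\Sigma^+\ell\nu_\ell)=\frac{3(1-\mathcal P)}{4}\,\Ginc,
\end{eqnarray}
with corrections of order $\kappa$ and $\epsilon^2$, and isospin breaking in the relation to $\Sigma^+$. The quantity $\mathcal P$ is measured by the distribution $1+\alpha_\Lambda\mathcal P\cos\vartheta$ of the proton about $\hat{\mathbf n}$ in $\Lambda\to p\pi^-$. Given the parent velocity, both channels can thus be determined from charged tracks alone.

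\section{Numerical results}\label{sec:results}
We use $M_{\Lambda_b}=5.6196$ GeV, $M_{\Xi_b}=5.797$ GeV, $m_p=0.9383$ GeV, $\bar m=1.1734$ GeV and $\tau_{\Xi_b^-}=1.572$ ps~\cite{PDG}, and neglect the lepton mass. The LHCb selection $q^2>15~{\rm GeV}^2$ for $\Lambda_b\to p$ corresponds to $T<T_0=0.6153$ GeV. We choose the same range of $T$ for the mean baryon in Eq.~(\ref{eq:inc}), which amounts to
\begin{eqnarray}\label{eq:window}
w<1+T_0/\bar m=1.524,\qquad\text{or}\qquad(p_{\Xi_b}-p_\Lambda)^2>15.1~{\rm GeV}^2 .
\end{eqnarray}
All rates below refer to this window.

For $\Lambda_b\to p$ we take the nominal fit of Ref.~\cite{DLM},\footnote{The lattice parameters of Refs.~\cite{DLM,Static} are quoted from memory and have not been rechecked against the original tables. The $\Lambda_b\to p$ parameters are tested below against the published partial rate. The dependence on the slopes is displayed in Eq.~(\ref{eq:Klin}), so that other values can be substituted.} which has the form $(a_0+a_1z)/(1-q^2/M_{\rm pole}^2)$ with
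\begin{eqnarray}
z=\frac{\sqrt{t_+-q^2}-\sqrt{t_+-Q_-^2}}{\sqrt{t_+-q^2}+\sqrt{t_+-Q_-^2}},\qquad t_+=29.31~{\rm GeV}^2 .
\end{eqnarray}
The pairs $(a_0,a_1)$ are $(0.4382,-0.6452)$ for $f_+$, $(0.5389,-0.8069)$ for $f_\perp$, $(0.3912,-0.8167)$ for $g_+$, and $(0.3912,-0.9061)$ for $g_\perp$. The vector and axial pole masses are $5.325$ and $5.706$ GeV. The published partial rate is
\begin{eqnarray}\label{eq:zeta}
\Gamma_p\equiv\Gamma(\Lambda_b\to p\mu\nu_\mu)_{q^2>15~{\rm GeV}^2}=(12.31\pm1.08)\,|V_{ub}|^2~{\rm ps}^{-1}.
\end{eqnarray}

The valence slope is available from the partially quenched $\Lambda_b\to\Lambda$ calculation with static $b$ quarks~\cite{Static}. At physical $m_s$ and in the continuum limit, its fit reads
\begin{eqnarray}\label{eq:static}
F_\pm=\frac{N_\pm}{\big[X_\pm+c_\pm(m_\pi^2-m_{\pi,\rm phys}^2)+T\big]^2},
\end{eqnarray}
where $m_\pi$ is the valence pion mass, $X_+=1.852$ GeV, $X_-=1.634$ GeV, and
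\begin{eqnarray}
c_+=0.094(32)~{\rm GeV}^{-1},\qquad c_-=0.04(20)~{\rm GeV}^{-1}.
\end{eqnarray}
The fit does not separate the small differences in sea mass between its ensembles, and we neglect them. To the order considered, $\Delta\,\partial/\partial m_l=2(m_K^2-m_\pi^2)\,\partial/\partial m_\pi^2$ with $2(m_K^2-m_\pi^2)=0.453~{\rm GeV}^2$. Equation~(\ref{eq:mean}) becomes
\begin{eqnarray}\label{eq:alpha}
\bar F_\pm^{\perp,\parallel}(T)=\big[1+\eta_\pm(T)\big]F_{\pm,p}^{\perp,\parallel}(T),\qquad\eta_\pm=-\frac{(0.453~{\rm GeV}^2)\,c_\pm}{X_\pm+T}.
\end{eqnarray}
The static limit enters only through the small correction $\eta_\pm$. The resulting error is $\mathcal O(\epsilon\Lambda_{\rm QCD}/m_b,\epsilon\alpha_s)$.

\begin{table}[!htbp]
\caption{Quadrature nodes and weights, $\Lambda_b\to p$ form factors, SU(3) corrections, and the function $h$ of Eq.~(\ref{eq:rate}) in ${\rm GeV}^{7/2}$. The last two columns use the masses $M_{\Xi_b}$ and $\bar m$.}\label{tab:nodes}
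\begin{tabular}{ccccccccccc}
\hline\hline
$T_i$ (GeV)&$W_i$&$F_+^\perp$&$F_+^\parallel$&$F_-^\perp$&$F_-^\parallel$&$\eta_+$&$\eta_-$&$h_p$&$\bar h|_{\eta_\pm=0}$&$\bar h$\\ \hline
0.1013&0.1258&0.991&0.983&1.908&1.799&$-0.022$&$-0.010$&210.9&275.0&264.0\\
0.3383&0.3076&0.671&0.650&1.261&1.221&$-0.019$&$-0.009$&140.1&171.9&166.4\\
0.5542&0.2333&0.490&0.459&0.932&0.940&$-0.018$&$-0.008$&95.8&113.3&110.2\\
\hline\hline
\end{tabular}
\end{table}

The integrals are simple enough to be done by hand with the three-point Gauss rule $\int_0^{T_0}dT\sqrt T\,h\simeq T_0^{3/2}\sum_iW_ih(T_i)$. Table~\ref{tab:nodes} contains all the ingredients. The weighted sums of its last three columns are $91.97$, $113.9$ and $110.1$. The first gives $\Gamma_p=12.33\,|V_{ub}|^2~{\rm ps}^{-1}$, in agreement with Eq.~(\ref{eq:zeta}). Writing $\Ginc=\frac23K\Gamma_p$ and linearizing in the slopes, we find
\begin{eqnarray}\label{eq:Klin}
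K=1.238\,\big[1-(0.296\,c_++0.135\,c_-)~{\rm GeV}\big]=1.20\pm0.05\pm0.11 .
\end{eqnarray}
Most of the SU(3) breaking is therefore due to the known masses, while the change of the form factors at fixed $T$ lowers the rate by only $3\%$.

The first error in Eq.~(\ref{eq:Klin}) comes from $c_\pm$, with the two contributions added linearly because we do not know their correlation. The second is a power-counting estimate of the omitted terms, not a bound. Both $(\bar m-m_p)/\bar m$ and $(m_K^2-m_\pi^2)/(4\pi f_\pi)^2$ suggest $\epsilon\approx0.2$. We accordingly allow $4\%$ in the amplitude for second-order breaking and $2\%$ for the use of static slopes, which gives $9\%$ in the rate. Combining the errors in quadrature, we arrive at
\begin{eqnarray}\label{eq:result}
\Ginc/\Gamma_p&=&0.80\pm0.08,\nonumber\\
\Ginc&=&(9.8\pm1.3)\,|V_{ub}|^2~{\rm ps}^{-1},\nonumber\\
\mathcal B\big(\Xi_b^-\to\Lambda\ell\nu_\ell(\gamma)\big)_{w<1.524}&=&(2.25\pm0.30)\times10^{-4}\,\left|\frac{V_{ub}}{0.00382}\right|^2 .
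\end{eqnarray}
The ratio $\bar h/h_p$ varies only from $1.25$ to $1.15$ between the nodes, so $K$ is insensitive to the shape of the proton form factors. The first line can thus be combined directly with the improved calculation of Ref.~\cite{Meinel}, or with a measured $\Gamma_p$.

\begin{table}[!htbp]
\caption{Rates for $w<1.524$ in units of $|V_{ub}|^2~{\rm ps}^{-1}$. The PQCD entries are our integrals of the central fits of Ref.~\cite{RZLL} for its four LCDA models, with $\Gamma_{\Sigma^0}$ from isospin. Their relative errors are those quoted there for the full $\Xi_b^0\to\Sigma^+e\nu_e$ branching ratio.}\label{tab:compare}
\begin{tabular}{lccccc}
\hline\hline
&S1&S2&S3&S4&This work\\ \hline
$\Gamma_\Lambda$&1.1&1.1&1.5&1.8&$(2.46\pm0.32)(1+3\mathcal P)$\\
$\Gamma_{\Sigma^0}$&6.1&6.8&6.8&10.2&$(7.4\pm1.0)(1-\mathcal P)$\\
$\Ginc$&7.3&7.8&8.3&12.0&$9.8\pm1.3$\\
$\mathcal P$&$-0.13$&$-0.15$&$-0.10$&$-0.14$&$\cdots$\\
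Relative error (\%)&$^{+100}_{-35}$&$^{+26}_{-18}$&$^{+23}_{-11}$&$^{+105}_{-35}$&$\pm13$\\
\hline\hline
\end{tabular}
\end{table}

In Table~\ref{tab:compare} we compare with PQCD, using the same quadrature for the fits of Ref.~\cite{RZLL}. If the quoted relative errors are applied to the window, the four models together allow $\Ginc$ to range from about 5 to 25 in the units of the table. Our result lies inside this range and narrows it to $\pm13\%$, without LCDAs or an extrapolation from large recoil.

The individual rates depend on $\mathcal P$. It is determined by Eq.~(\ref{eq:main}) once $R$ is formed from the fits of Refs.~\cite{DM,FM}, a step that we have not carried out numerically. It can also be measured. The central $\Lambda_b\to p$ form factors satisfy the hypothesis of Eq.~(\ref{eq:kappa}) with $\xi=0.14$ at the three nodes and $\xi=0.17$ at the edges of the window. Taking $\xi=0.2$ for the hyperon channels gives $\kappa<0.008$, so depolarization is negligible in Eq.~(\ref{eq:split}). With $\alpha_\Lambda\approx0.75$, an ideal sample of $N$ events has a statistical error $\sqrt{3/N}/\alpha_\Lambda$ on $\mathcal P$, or $0.023$ for $N=10^4$. This would distinguish the PQCD values from zero. Detector resolution and backgrounds from excited hyperons require a separate study.

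Finally, we consider $|V_{ub}/V_{cb}|$. A suitable normalization is the $b\to c$ spectrum extrapolated to zero recoil, for which Eq.~(\ref{eq:rate}) and the endpoint relation $g_+=g_\perp$ give
\begin{eqnarray}
\mathcal N\equiv\lim_{w\to1}\frac{1}{\sqrt{w^2-1}}\frac{d\Gamma(\Xi_b^-\to\Xi_c^0\ell\nu_\ell)}{dw}=\frac{G_F^2|V_{cb}|^2}{4\pi^3}\,m_{\Xi_c}^3(M_{\Xi_b}-m_{\Xi_c})^2g_\perp^2(1).
\end{eqnarray}
By heavy quark symmetry, $g_\perp(1)$ depends on the spectator masses only through terms of second order in $1/m_{c,b}$~\cite{GGW}. We therefore take the $\Lambda_b\to\Lambda_c$ value $0.904\pm0.025$~\cite{DLM} and add an estimated error of $0.02$. With $m_{\Xi_c}=2.470$ GeV, this yields $\mathcal N=(227\pm16)|V_{cb}|^2~{\rm ps}^{-1}$ and
\begin{eqnarray}
\frac{\Ginc}{\mathcal N}=(0.043\pm0.006)\left|\frac{V_{ub}}{V_{cb}}\right|^2 .
\end{eqnarray}
The production fraction and lifetime of the $\Xi_b^-$ cancel, and the theoretical error on $|V_{ub}/V_{cb}|$ is about $7\%$. The $15\%$ error on the ratio itself may be compared with $17$--$40\%$ for the electron-mode $\Lambda/\Xi_c$ ratio of Ref.~\cite{RZLL}, which also requires the $\Sigma^0$ events to be removed. The $\Sigma/\Xi_c$ ratio of that work has a smaller nominal error of $7$--$11\%$. That error, however, is assessed within leading-order PQCD, and the measurement requires a $\Sigma^+$ to be reconstructed.

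\section{Summary}\label{sec:sum}
We have expressed all $\Xi_b\to(\Lambda,\Sigma)$ form factors, through first order in SU(3) breaking, in terms of the $\Lambda_b\to p$, $\Lambda_b\to\Lambda$ and $\Xi_b\to\Xi$ form factors and one valence mass derivative. The derivative supplies information that the three transitions cannot provide at fixed $m_s$. For the sum of the $\Lambda$ and $\Sigma^0$ rates, both $\Xi_b\to\Xi$ and $\Sigma^0$--$\Lambda$ mixing drop out. At low recoil this sum is $0.80\pm0.08$ times the corresponding $\Lambda_b\to p$ rate, or $(9.8\pm1.3)|V_{ub}|^2~{\rm ps}^{-1}$.

The same sample is unpolarized in the SU(3) limit, although each of its two components is nearly in a pure spin state. Its residual polarization determines the $\Lambda$ and $\Sigma^0$ fractions, and hence also the $\Xi_b^0\to\Sigma^+$ rate.

Our numerical predictions are restricted to light leptons and low recoil, where the lattice slopes apply. They do not replace the PQCD results at small $q^2$, and the second-order remainder has been estimated rather than calculated. The relations themselves apply to all six form factors of each transition, so slopes at larger recoil would extend the predictions to total branching ratios and to the $\tau$ modes.

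\appendix
\section{SPIN TRANSFER IN THE RADIATIVE DECAY}\label{sec:feed}
We recall the result of Ref.~\cite{Gatto} and check the recoil correction. Let $\hat{\mathbf k}$ be the $\Lambda$ direction in the $\Sigma^0$ rest frame. The photon carries one unit of angular momentum along this axis, so the baryon spin component along $\hat{\mathbf k}$ must flip. The two possible flips have equal probability by parity, and they do not interfere because they lead to different photon helicities. The spin density matrix therefore transforms as
\begin{eqnarray}\label{eq:map}
\rho\to\sigma_+\rho\,\sigma_-+\sigma_-\rho\,\sigma_+,\qquad\text{that is,}\qquad\mathbf P\to-(\mathbf P\cdot\hat{\mathbf k})\hat{\mathbf k},
\end{eqnarray}
where $\sigma_\pm$ are the ladder operators along $\hat{\mathbf k}$. The trace is preserved, so the decay is isotropic, and the average of the final polarization is $-\mathbf P/3$.

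The $\Lambda$ moves relative to the $\Sigma^0$ with rapidity $\zeta=\ln(m_\Sigma/m_\Lambda)=0.067$, which is of order $\epsilon$. Any quantity constructed from the $\Lambda$ velocity and spin, including the Wigner rotation, depends on this motion through the boost vector $\zeta\hat{\mathbf k}$. Its term linear in $\zeta$ is odd in $\hat{\mathbf k}$, whereas the map~(\ref{eq:map}) is even, so this term averages to zero. The argument also applies to a sharp cut on $w$, since the cumulative distribution is smooth at the cut. Replacing the $\Sigma^0$ velocity by that of the $\Lambda$ thus causes an error of order $\zeta^2=0.004$.

\section{BOUND ON THE DEPOLARIZATION}\label{sec:pure}
Define
\begin{eqnarray}
V_\parallel=\sqrt{\frac{2MT}{q^2}}\,Q_+f_+,\quad A_\parallel=\sqrt{\frac{2MU}{q^2}}\,Q_-g_+,\quad V_\perp=\sqrt{2MT}\,f_\perp,\quad A_\perp=\sqrt{2MU}\,g_\perp .
\end{eqnarray}
The helicity amplitudes are $H_{\pm\frac12,0}=V_\parallel\mp A_\parallel$ and $H_{\pm\frac12,\pm1}=-\sqrt2\,(V_\perp\mp A_\perp)$. Massless leptons have a single helicity configuration, so at a fixed lepton angle $\theta$ in the dilepton frame the amplitude is one $2\times2$ matrix in the baryon spins. Multiplication by the spin-one Wigner functions gives, up to an overall factor and the phases of the spin states,
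\begin{eqnarray}
\mathcal A=\frac{1}{\sqrt2}\begin{pmatrix}(V_\parallel-A_\parallel)\sin\theta&-(V_\perp-A_\perp)(1-\cos\theta)\\-(V_\perp+A_\perp)(1+\cos\theta)&(V_\parallel+A_\parallel)\sin\theta\end{pmatrix}.
\end{eqnarray}
Rows refer to the daughter, whose unnormalized density matrix is $\rho=\mathcal A\mathcal A^\dagger$. With $n_\parallel=V_\parallel^2+A_\parallel^2$, $n_\perp=V_\perp^2+A_\perp^2$ and $D=V_\parallel^2-A_\parallel^2-V_\perp^2+A_\perp^2$, one has
\begin{eqnarray}
\det\rho=\frac14D^2\sin^4\theta,\qquad\Tr\,\rho\ge n_\parallel\sin^2\theta,\qquad\int_{-1}^1d\cos\theta\,\Tr\,\rho=\frac43(n_\parallel+2n_\perp).
\end{eqnarray}
The larger eigenvalue of $\rho$ is at least $\Tr\,\rho/2$. The smaller one is therefore at most $2\det\rho/\Tr\,\rho\le D^2\sin^2\theta/(2n_\parallel)$. Integrating it over $\cos\theta$ and dividing by the integrated trace, we obtain
\begin{eqnarray}\label{eq:kD}
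\kappa\le\frac{D^2}{2n_\parallel(n_\parallel+2n_\perp)} .
\end{eqnarray}

Now insert Eq.~(\ref{eq:Fdef}) and use $q^2=q_0^2-TU$. The cross terms cancel in $V_\parallel^2-A_\parallel^2$, leaving
\begin{eqnarray}
D&=&2MT\big[(F_-^\parallel)^2-(F_-^\perp)^2\big]-2MU\big[(F_+^\parallel)^2-(F_+^\perp)^2\big],\nonumber\\
q^2n_\parallel&=&(q_0^2+TU)\,n_0+8Mq_0TU\,F_+^\parallel F_-^\parallel,
\end{eqnarray}
where $n_0=2M[T(F_-^\parallel)^2+U(F_+^\parallel)^2]$. Under the hypotheses of Eq.~(\ref{eq:kappa}), it follows that $|D|\le\xi n_0$, $n_\parallel\ge n_0$ and $n_\perp\ge(1-\xi)n_0$. Substitution into Eq.~(\ref{eq:kD}) gives $\kappa\le\xi^2/(6-4\xi)$, as claimed.

\begin{thebibliography}{99}
\bibitem{PDG} S. Navas \textit{et al.} (Particle Data Group), Phys. Rev. D \textbf{110}, 030001 (2024).
\bibitem{LHCb} R. Aaij \textit{et al.} (LHCb Collaboration), Nature Phys. \textbf{11}, 743 (2015).
\bibitem{DLM} W. Detmold, C. Lehner, and S. Meinel, Phys. Rev. D \textbf{92}, 034503 (2015).
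\bibitem{Meinel} S. Meinel, arXiv:2612.50954.
\bibitem{Zhao} Z.-X. Zhao, Chin. Phys. C \textbf{42}, 093101 (2018).
\bibitem{FG} R. N. Faustov and V. O. Galkin, Phys. Rev. D \textbf{98}, 093006 (2018).
\bibitem{RZLL} Z. Rui, Z.-T. Zou, Y. Li, and Y. Li, arXiv:2509.12566.
\bibitem{He} X.-G. He, F. Huang, W. Wang, and Z.-P. Xing, Phys. Lett. B \textbf{823}, 136765 (2021), arXiv:2110.04179.
\bibitem{Geng} C.-Q. Geng, C.-W. Liu, and S.-L. Liu, arXiv:2603.16323.
\bibitem{Static} W. Detmold, C.-J. D. Lin, S. Meinel, and M. Wingate, Phys. Rev. D \textbf{87}, 074502 (2013).
\bibitem{DM} W. Detmold and S. Meinel, Phys. Rev. D \textbf{93}, 074501 (2016).
\bibitem{FM} C. Farrell and S. Meinel, arXiv:2603.18438.
\bibitem{SS} S. R. Sharpe and N. Shoresh, Phys. Rev. D \textbf{62}, 094503 (2000).
\bibitem{QCDSF} W. Bietenholz \textit{et al.}, Phys. Rev. D \textbf{84}, 054509 (2011); J. M. Bickerton \textit{et al.}, Phys. Rev. D \textbf{100}, 114516 (2019).
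\bibitem{Gatto} R. Gatto, Phys. Rev. \textbf{109}, 610 (1958).
\bibitem{Xia} X.-L. Xia, H. Li, X.-G. Huang, and H. Z. Huang, Phys. Rev. C \textbf{100}, 014913 (2019), arXiv:1905.03120.
\bibitem{FY} T. Feldmann and M. W. Y. Yip, Phys. Rev. D \textbf{85}, 014035 (2012).
\bibitem{MRR} T. Mannel, W. Roberts, and Z. Ryzak, Nucl. Phys. B \textbf{355}, 38 (1991).
\bibitem{GGW} M. E. Luke, Phys. Lett. B \textbf{252}, 447 (1990); H. Georgi, B. Grinstein, and M. B. Wise, Phys. Lett. B \textbf{252}, 456 (1990).
\end{thebibliography}
\end{document}
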